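\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mc}{\texttt{Max Coverage}\xspace}
\newcommand{\uc}{\texttt{Max Unique Coverage}\xspace}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tpsi}{\tilde{\psi}}

\title{Maximum Coverage in the Data Stream Model: Tight Space Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much memory a single-pass algorithm needs for \mc and \uc.
The stream contains $m$ sets, each of size at most $d$, and no element lies in
more than $r$ of them. The algorithm must name at most $k$ sets.
\begin{itemize}
\item For a $1+\eps$ approximation to \mc, the answer is
$\tilde\Theta(\min(m,kr)/\eps^2)$ bits whenever $k,r\ge2$ and $m\ge 2k$.
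The lower bound holds for any constant number of passes.
\item For a $1+\eps$ approximation to \uc, the answer is
$\tilde\Theta(kr/\eps^2)$ bits once $m$ exceeds $\max(k,r)$ by a factor
$\min(k,r)^{o(1)}$. For smaller $m$ our bounds differ by a further factor
$\min(k,r)^{o(1)}$.
\item For an exact solution to either problem, the answer is $\binom{dk}{d}$
up to polynomial factors in $d$ and logarithmic factors.
\end{itemize}
The previous upper bounds were $\tO(k^2r/\eps^3)$ for approximating either
problem, $\tO(m\eps^{-2}\min(k,1/\eps))$ for approximating \mc, and
$\tO(d^{d+1}k^d)$ for exact solutions. Our results also separate the two
problems: with unrestricted $r$, \uc needs $k^{1-o(1)}$ times more space than
\mc, up to logarithmic factors.
\end{abstract}

\section{Introduction}

\paragraph{Problem Description.}
A stream presents $m$ subsets of $[n]$, one after another, and at the end we
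must name at most $k$ of them. In \mc a solution is worth the size of its
union. In \uc it is worth the number of elements that belong to exactly one of
its sets. Both problems are hard to approximate in polynomial time
\cite{Feige,DFHS}, so the natural question about a $1+\eps$ approximation is
how much \emph{space} it takes when time is unrestricted.

McGregor and Vu \cite{MV} and Bateni et al.~\cite{BEM} gave single-pass
algorithms for \mc using $\tO(m/\eps^3)$ space, and $\tO(mk/\eps^2)$ space
also suffices \cite{MV}. Assadi \cite{Assadi} proved an $\Omega(m/\eps^2)$
lower bound for $k=2$. McGregor, Tench and Vu \cite{MTV} removed the dependence
on $m$ by introducing the maximum set size $d$ and the maximum multiplicity $r$
of an element. They solved both problems exactly in $\tO(d^{d+1}k^d)$ space.
For a $1+\eps$ approximation they used $\tO(k^2r/\eps^3)$ space for \mc and
$\tO(k^3r/\eps^4)$ for \uc. Cervenjak, Gan, Umboh and Wirth \cite{CGUW}
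lowered the last bound to $\tO(k^2r/\eps^3)$. To our knowledge these are the
best previous bounds.

\paragraph{Relationship to Graph Streaming.}
View each vertex of a graph as the set of its incident edges. Then $r=2$, the
stream consists of adjacency lists, and the two problems become partial vertex
cover and maximum cut with at most $k$ vertices on one side. Our algorithm
approximates both in $\tO(k/\eps^2)$ space, in place of $\tO(k^2/\eps^3)$.
Liu et al.~\cite{LNSW} study the related task of outputting a near-maximum cut
from a stream of edges.

\subsection{Our Results}
Space is measured in bits, and $\tO$ hides powers of $\log(mn/\eps)$. The
lower bounds assume $k,r,d\ge2$ and that $\eps$ is below an absolute constant.
\begin{description}
\item[(A) Bounded Set Cardinality.] One pass and
$O\big(\binom{dk}{d}(d\log n+\log m)\big)$ space solve both problems exactly,
and $\Omega\big(\binom{dk}{d}/d\big)$ space is necessary
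(Theorems~\ref{thm:exact} and~\ref{thm:exactlb}). Thus the growth rate $(dk)^d$
of \cite{MTV} drops to at most $(ek)^d$.
\item[(B) Bounded Multiplicity.] One pass and $\tO(kr/\eps^2)$ space give a
$1+\eps$ approximation to both problems (Theorem~\ref{thm:kr}). If $m\ge kr$,
then both problems require $\Omega(kr/(\tau\eps^2))$ space in $\tau$ passes
(Theorem~\ref{thm:multi}).
\item[(C) Fewer Than $kr$ Sets.] Here the two problems behave differently.
\begin{itemize}
\item (C1) For \mc, one pass and $\tO(m/\eps^2)$ space suffice for every $k$
and $r$ (Theorem~\ref{thm:m}). This is optimal for all $m\ge 2k$
(Theorem~\ref{thm:multi}).
\item (C2) For \uc, one pass requires $\Omega(kr/\eps^2)$ space already when
$m\ge\beta\max(k,r)$, where $\beta=\min(k,r)^{o(1)}$. For large $\min(k,r)$ and
every $m\ge\max(k,r)$ it requires $\Omega(kr/(\beta^2\eps^2))$
(Theorem~\ref{thm:unique}).
\end{itemize}
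\end{description}
Setting $r=m$ in (C2) shows that the simple $\tO(mk/\eps^2)$ algorithm for \uc
in \cite{MTV} is optimal up to $k^{o(1)}$ and logarithmic factors. We do not
know whether the factor $\beta^2$ can be removed. Unlike some results of
\cite{MTV}, our algorithms do not support deletions.

\subsection{Technical Summary and Comparisons}

\paragraph{Technical Summary.}
\begin{itemize}
\item The algorithm in (B) keeps the $\tO(kr/\eps)$ largest sets and samples
their elements at a rate inversely proportional to the rank of the set. A set
far down the ranking belongs to an optimal solution only if it barely overlaps
the rest of that solution. So we record its size exactly and estimate only its
overlap, which has small variance.
\item The algorithm in (C1) is dual to this. It samples an element at a rate
inversely proportional to its multiplicity. An optimal solution misses few
frequent elements, so we estimate how many are missed.
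\item The lower bound in (B) hides one correlated pair of vectors among $r$
pairs, in each of about $k/2$ groups. Its main tool is an inequality for
correlation testing in which information is measured on \emph{independent}
inputs (Lemma~\ref{lem:test}).
\item The bound in (C2) uses the fact that two sets containing a region cancel
it. By cancelling all but the endpoints of an induced matching, the last two
sets of the stream can isolate a small part of each of $\Omega(k)$ earlier
sets.
\end{itemize}

\paragraph{Comparison to Related Work.}
Restricting to the largest sets is the kernel of \cite{SF,Man,MTV,CGUW}.
Subsampling the universe comes from \cite{MV,BEM}, covering very frequent
elements by random sets from \cite{BEM}, and halving the sampling rate on
overflow from \cite{GT}. Our savings come from the graded rates and the
estimators that go with them. The algorithm in (A) is an application of
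representative sets (see \cite{Marx}); related streaming kernels appear in
\cite{FK,HW}. The lower bound in (A) refines the $\Omega(k^d)$ bound of
\cite{Chitnis}.

The complementary pairs of sets in Section~\ref{sec:multi} adapt a gadget of
Assadi \cite{Assadi}, whose proof rests on the hardness of Gap-Hamming
\cite{CR}. The direct sum follows the method of \cite{BJKS}.
Lemma~\ref{lem:test} is a counterpart of an inequality of Hadar et
al.~\cite{HLPS}, who bound the divergence in the opposite direction using
information on correlated inputs. Induced matchings are a standard source of
streaming lower bounds \cite{GKK}. We use the graphs of Alon, Moitra and
Sudakov \cite{AMS} with the roles of vertices and matchings exchanged, as is
done in coded caching \cite{STD}.

\section{Preliminaries}

\subsection{Notation and Parameters}
Let $M$ be the input collection. Sets are identified by their positions in the
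stream, and a solution is a list of positions. The parameters are known in
advance, $k,r\le m$, $0<\eps\le1$, and some input set is nonempty. ``With high
probability'' means with failure probability at most $1/(mn)$.

For a collection $C$, let $\psi(C)$, $\tpsi(C)$ and $\psi_2(C)$ be the elements
covered at least once, exactly once, and at least twice. Put $f(C)=|\psi(C)|$
and $g(C)=|\tpsi(C)|$, and let $F$ and $G$ be their maxima over $|C|\le k$. We
write $C+S$ and $C-S$ for adding and removing one set. For $T\notin P$,
\begin{equation}\label{eq:add}
\begin{aligned}
f(P+T)&=f(P)+|T|-|T\cap\psi(P)|,\\
g(P+T)&=g(P)+|T|-|T\cap\psi(P)|-|T\cap\tpsi(P)|.
\end{aligned}
\end{equation}
Let $c_Z(x)$ be the number of sets of $Z$ containing $x$. Part (a) of the next
lemma is from \cite{CGUW}, sharpening \cite{DFHS}.

\begin{lemma}\label{lem:basic}
(a) $F\le(1+\ln k)G$. (b) If $Z\subseteq M$ and $z\ge\max(|Z|,1)$ is an
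integer, then $\sum_x\min(c_Z(x),z/k)\le 2zF/k$.
\end{lemma}
\begin{proof}
(a) Take at most $k$ sets covering $F$ elements and delete them one by one.
When $j$ sets remain, one of them covers at most $G/j$ elements uniquely;
delete that one. Hence $F\le\sum_{j\le k}G/j$.

(b) Pad $Z$ with empty sets to size $z$ and draw $k$ members with replacement.
Element $x$ is covered with probability at least
$1-e^{-kc_Z(x)/z}\ge\frac12\min(1,kc_Z(x)/z)$. These probabilities sum to at
most $F$.
\end{proof}

\subsection{Sketches and Subsampling}\label{sec:sketch}
Both approximation algorithms use the following scheme. Each chooses an integer
$L\ge1$ with $L=O(\log(mn/\eps))$. Put
\[
\delta=2^{-L-1},\qquad \Lambda=2L+1+\lceil\log_2k\rceil ,
\]
and let $\lambda=\Theta(\log(mn/\eps))$ be an even integer, with a large enough
constant.

\paragraph{Graded Samples.}
Let $h:[n]\to[0,1)$ be $\lambda k$-wise independent, with values uniform among
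binary fractions of sufficient length $O(\log(mn/\eps))$. It takes $\tO(k)$
bits to store. Given a power of two $p\ge 1/n$ and a \emph{level}
$0\le\ell\le L$, define
\[
U_\ell=\{x:h(x)<2^{-\ell}p\},\qquad p_\ell=\min(1,2^{-\ell}p),\qquad
E_\ell(A)=\frac{|A\cap U_\ell|}{p_\ell\,(1-2^\ell\delta)} .
\]
The samples are nested, and $\Pr[x\in U_\ell]=p_\ell$. The estimate $E_\ell(A)$
of $|A|$ is deliberately biased upwards.

\paragraph{Choosing the Rate.}
Let $p^*$ be the least power of two that is at least
$4k\Lambda\lambda/(\delta^2F)$. Then $p^*\ge1/n$ and $p^*F=\tO(k/\delta^2)$.
An algorithm starts with the value of $p$ that this formula gives for $F=1$.
Whenever it exceeds its memory budget, it halves $p$ and discards the elements
that leave the samples; it gives up if $p<1/n$. We will show that the budget is
never exceeded while $p=p^*$. It follows that $p\ge p^*$ at the end.

\paragraph{Accuracy.}
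Each analysis specifies, for $1\le j\le k$, at most $(mn/\eps)^{O(j)}$ subsets
of $[n]$, called \emph{regions of order $j$}. They depend on the input but not
on $h$. The following lemmas are proved in Section~\ref{sec:framework}.

\begin{lemma}\label{lem:sample}
With high probability the following hold for every admissible $p$, every level
$\ell$, and every region $A$ of order $j$, where $\xi=4\lambda/(\delta p)$:
\begin{gather}
|A\cap U_\ell|\le 2^{1-\ell}p|A|+2\lambda j,\label{eq:size}\\
|A|-j\xi\le E_\ell(A)\le(1+2^{\ell+2}\delta)|A|+j\xi.\label{eq:est}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:select}
Assume \eqref{eq:est} and $p\ge p^*$. Suppose that every candidate solution $C$
has value
\begin{equation}\label{eq:form}
v(C)=a(C)+|A_0(C)|-\sum_{\ell=1}^L\ \sum_{A\in\A_\ell(C)}|A| ,
\end{equation}
where $|A_0(C)|\le F$, each $\A_\ell(C)$ is a list of regions, and the orders
of all the regions in \eqref{eq:form}, including $A_0(C)$, sum to at most
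$k\Lambda$. Suppose also that a candidate $C^*$ satisfies
\begin{equation}\label{eq:light}
\sum_{\ell=1}^L2^\ell\sum_{A\in\A_\ell(C^*)}|A|\le4F .
\end{equation}
Define $\hat v$ by replacing each region size at level $\ell\ge0$ in
\eqref{eq:form} by its estimate $E_\ell$. Then any candidate $C$ maximizing
$\hat v$ has $v(C)\ge v(C^*)-22\delta F$.
\end{lemma}

\section{An Exact Algorithm}

\paragraph{Algorithm.} Let $b=d(k-1)$.
\begin{enumerate}
\item Start with empty collections $X_1,\dots,X_d$.
\item When a set $S$ of size $a\ge1$ arrives, add it to $X_a$ if some
$B\subseteq[n]\setminus S$ with $|B|\le b$ meets every set now in $X_a$.
\item Return the best solution consisting of stored sets.
\end{enumerate}

\paragraph{Analysis.}
We use the skew two-families theorem \cite{Frankl}: if $|A_i|\le a$,
$|B_i|\le b$ and $A_i\cap B_i=\emptyset$ for $1\le i\le t$, and
$A_i\cap B_j\ne\emptyset$ for $i<j$, then $t\le\binom{a+b}{a}$.

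\begin{theorem}\label{thm:exact}
For $k\ge2$, both problems can be solved exactly by a deterministic single-pass
algorithm in $O\big(\binom{dk}{d}(d\log n+\log m)\big)$ space.
\end{theorem}
\begin{proof}
The members of $X_a$ and the sets $B$ that admitted them satisfy the
hypotheses above. So at most
$\sum_{a\le d}\binom{a+b}{a}\le\binom{dk+1}{d}\le2\binom{dk}{d}$ sets are
stored. The searches in Steps 2 and 3 fit in the same space.

Choose an optimal solution with as few unstored sets as possible, and suppose
it is $P+S$ with $S$ unstored. Clearly $S\neq\emptyset$. The set
$B=\psi(P)\setminus S$ has size at most $b$ and did not admit $S$. Hence some
stored $Y$ with $|Y|=|S|$ avoids $B$, that is, $Y\cap\psi(P)\subseteq S$. If
$Y\in P$, then $Y$ and $S$ have the same elements, and \eqref{eq:add} shows
that $P$ is at least as good as $P+S$. Otherwise \eqref{eq:add} shows that
$P+Y$ is at least as good as $P+S$. Either case contradicts the choice of
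solution.
\end{proof}

\section{Approximation Algorithms}

\subsection{A $1+\eps$ Approximation for Bounded Multiplicity}

Let $v$ be $f$ or $g$, and let $\delta$ be the largest power of two not
exceeding $\eps/(48(1+\ln k))$. Rank the sets by decreasing size, with ties
broken by arrival time. The \emph{level} of a set is the least $\ell\ge0$ for
which its rank is at most $R_\ell=2^{\ell+2}kr$. Let $K$ consist of the sets of
level at most $L$. The candidates are the subcollections of $K$ with at most
$k$ sets.

\paragraph{Algorithm.}
\begin{enumerate}
\item For each set $S$ whose level $\ell$ among the sets seen so far is at most
$L$, keep its position, its size, and $S\cap U_\ell$.
\item At the end, return a candidate maximizing the estimate $\hat v$ given by
Lemmas~\ref{lem:select} and~\ref{lem:decomp}.
\end{enumerate}
While a set is being read, we count its elements and buffer those in $U_0$.
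Its level can only rise afterwards, so Step 1 never needs a discarded element.

\paragraph{Analysis.}
The regions of order $j$ are the sets $\psi(P)$, $\tpsi(P)$,
$\psi(P)\cap\psi(Q)$ and $\psi_2(P\cup Q)\setminus\psi_2(P)$, for
$P,Q\subseteq M$ with $|P|+|Q|\le j$. We begin with an exchange argument.

\begin{lemma}\label{lem:swap}
Let $|P|<k$, and let $S\notin P$ have level greater than $\ell$. Then some
$T\notin P$ of level at most $\ell$ satisfies
\[
v(P+T)\ge v(P+S)+|S\cap\psi(P)|-2^{-\ell}F/k .
\]
\end{lemma}
\begin{proof}
Summed over the $R_\ell$ largest sets $T$, the quantity $|T\cap\psi(P)|$ is at
most $rF$. At least half of these sets lie outside $P$, so one of those has
$2|T\cap\psi(P)|\le4rF/R_\ell=2^{-\ell}F/k$. By \eqref{eq:add},
\[
v(P+T)\ge v(P)+|T|-2|T\cap\psi(P)|,\qquad
v(P+S)\le v(P)+|S|-|S\cap\psi(P)| .
\]
The claim follows because $|T|\ge|S|$.
\end{proof}

For a candidate $C$, let $C_\ell$ be its sets of level $\ell$, and define
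$C_{<\ell}$ and $C_{\le\ell}$ accordingly. For $\ell\ge1$, place the sets of
$C_\ell$ at the leaves of a binary tree of depth at most
$\lceil\log_2k\rceil$. The list $\A_\ell(C)$ consists of
\begin{enumerate}
\item[(i)] $\psi(P)\cap\psi(Q)$ for every internal node, where $P$ and $Q$ are
the leaves below its two children;
\item[(ii)] $\psi(C_\ell)\cap\psi(C_{<\ell})$;
\item[(iii)] $\psi_2(C_{\le\ell})\setminus\psi_2(C_{<\ell})$, included only
when $v=g$.
\end{enumerate}
Let $A_0(C)$ be $\psi(C_0)$ if $v=f$ and $\tpsi(C_0)$ if $v=g$. Let
$a(C)=\sum_{S\in C\setminus C_0}|S|$.

\begin{lemma}\label{lem:decomp}
These definitions satisfy the hypotheses of Lemma~\ref{lem:select}, with $C^*$
a best candidate. Moreover, $\hat v$ can be computed from the stored data.
\end{lemma}
\begin{proof}
Inclusion--exclusion at each node shows that $f(C_\ell)$ equals
$\sum_{S\in C_\ell}|S|$ minus the sizes of the regions (i). Subtracting the
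size of (ii) gives $f(C_{\le\ell})-f(C_{<\ell})$. Since $g=f-|\psi_2|$, also
subtracting the size of (iii) gives $g(C_{\le\ell})-g(C_{<\ell})$. Summing over
$\ell$ proves \eqref{eq:form}.

A region (i) has order equal to the number of leaves below its node. Over all
the trees these orders sum to at most $k\lceil\log_2k\rceil$. There are at most
$2L+1$ other regions, each of order $k$, so the total is at most $k\Lambda$.
A region at level $\ell$ involves only sets of level at most $\ell$, and we
hold the intersections of those sets with $U_\ell$. Hence $\hat v$ is
computable.

It remains to prove \eqref{eq:light}. An element lying in $t$ sets of $C_\ell$
is in no region of $\A_\ell(C)$ unless $t\ge1$ and it is covered twice by $C$.
In that case it is in $t-1$ regions of type (i), and so in at most $t+1\le2t$
regions altogether. Therefore
\[
\sum_{A\in\A_\ell(C)}|A|\le2\sum_{S\in C_\ell}|S\cap\psi(C-S)| .
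\]
For $S\in C^*_\ell$, apply Lemma~\ref{lem:swap} with $P=C^*-S$ and level
$\ell-1$. Since $P+T$ is a candidate and $C^*$ is best,
$|S\cap\psi(C^*-S)|\le2^{1-\ell}F/k$. The left side of \eqref{eq:light} is thus
at most $\sum_\ell4|C^*_\ell|F/k\le4F$.
\end{proof}

\begin{lemma}\label{lem:space}
Assume \eqref{eq:size}. While $p=p^*$, the algorithm uses $\tO(kr/\delta^2)$
space.
\end{lemma}
\begin{proof}
At any moment let $Z$ consist of the (at most) $R_\ell$ largest sets seen so
far. Since $c_Z(x)\le r\le R_\ell/k$, Lemma~\ref{lem:basic}(b) gives
$\sum_{S\in Z}|S|\le2R_\ell F/k$. Each input set is a region of order $1$. By
\eqref{eq:size}, the number of elements stored at level $\ell$ is at most
\[
2^{1-\ell}p^*\cdot2R_\ell F/k+2\lambda R_\ell
=16rp^*F+2\lambda R_\ell=\tO(kr/\delta^2).
\]
There are $L+1$ levels. The buffer holds at most $2p^*F+2\lambda$ elements, and
there are at most $R_L=2kr/\delta$ positions and sizes.
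\end{proof}

We use the bound of Lemma~\ref{lem:space} as the memory budget.

\begin{theorem}\label{thm:kr}
For both \mc and \uc, a single-pass algorithm using $\tO(kr/\eps^2)$ space
finds a $1+\eps$ approximation with high probability.
\end{theorem}
\begin{proof}
Let $\mathrm{OPT}$ be the optimum of $v$. Using Lemma~\ref{lem:swap} with
$\ell=L$, replace the sets of an optimal solution that lie outside $K$, one at
a time. This gives $v(C^*)\ge\mathrm{OPT}-2\delta F$. By
Lemmas~\ref{lem:select}, \ref{lem:decomp} and~\ref{lem:space}, the output has
value at least $\mathrm{OPT}-24\delta F$. By Lemma~\ref{lem:basic}(a), this is
at least $(1-\eps/2)\mathrm{OPT}\ge\mathrm{OPT}/(1+\eps)$.
\end{proof}

\subsection{Maximum Coverage with Arbitrary Multiplicity}

Now let $\delta$ be the largest power of two not exceeding $\eps/(52\lambda)$,
and write $c(x)=c_M(x)$. The \emph{level} of an element $x\in\psi(M)$ is the
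least $\ell\ge0$ with $c(x)\le2^\ell m/k$. Let $V_\ell$ contain the elements of
level $\ell$, and let $H$ contain those of level greater than $L$.

If $2^L\ge k$, then $H=\emptyset$ and we put $t=0$. Otherwise put
$t=\lceil\lambda k/2^L\rceil$. In both cases $t\le4\lambda\delta k\le k/2$. The
candidates are the collections of $k-t$ sets. Their value is
\begin{equation}\label{eq:dual}
v(C)=|\psi(C)\setminus H|
=\sum_{\ell=1}^L|V_\ell|+|V_0\cap\psi(C)|
-\sum_{\ell=1}^L|V_\ell\setminus\psi(C)| .
\end{equation}
This has the form \eqref{eq:form}. Its first term does not depend on $C$, so we
need not know that term to maximize $\hat v$.

\paragraph{Algorithm.}
\begin{enumerate}
\item For each $x\in U_0$ that has appeared, count its occurrences. The count
determines its current level $\ell$.
\item As long as $\ell\le L$ and $x\in U_\ell$, also keep the positions of the
sets that contain $x$.
\item Return a candidate maximizing $\hat v$, together with $t$ independent
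uniformly random sets.
\end{enumerate}
Levels only rise and $p$ only falls, so a discarded list is never needed again.

\begin{theorem}\label{thm:m}
A single-pass algorithm using $\tO(m/\eps^2)$ space finds a $1+\eps$
approximation to \mc with high probability. This remains true if the
set--element incidences arrive one at a time in any order.
\end{theorem}
\begin{proof}
The regions of order $k$ are $V_0\cap\psi(C)$ and $V_\ell\setminus\psi(C)$ for
candidates $C$. The regions of order $1$ are $\psi(M)$ and the sets
$S^{i,\ell}$, where $S^{i,\ell}$ consists of the elements of $S\in M$ that have
been read by time $i$ and have current level $\ell$ at that time.

\emph{Space.} Suppose $p=p^*$. Since $|\psi(M)|\le\lceil m/k\rceil F$,
inequality \eqref{eq:size} allows at most $4p^*Fm/k+2\lambda$ counters. An
element of current level $\ell$ has appeared at most $2^\ell\min(c(x),m/k)$
times. So Lemma~\ref{lem:basic}(b) gives
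$\sum_S|S^{i,\ell}|\le2^{\ell+1}mF/k$. By \eqref{eq:size}, the lists at level
$\ell$ have total length
\[
\sum_S|S^{i,\ell}\cap U_\ell|\le4p^*Fm/k+2\lambda m=\tO(m/\delta^2).
\]
A budget of $\tO(m/\eps^2)$ therefore suffices.

\emph{Approximation.} Let $C^*$ be a best candidate. Removing a suitable member
of $C^*$ lowers $v$ by at most $F/(k-t)\le2F/k$. Exchanging that member for
another set cannot improve $C^*$. Hence every $T\in M$ has
$|T\setminus(H\cup\psi(C^*))|\le2F/k$. Summing over $T$ gives
\[
\sum_{\ell=1}^L2^{\ell-1}\frac mk\,|V_\ell\setminus\psi(C^*)|
\le\sum_{x\notin H\cup\psi(C^*)}c(x)\le\frac{2mF}{k},
\]
which is \eqref{eq:light}. The orders in \eqref{eq:dual} sum to
$(L+1)k\le k\Lambda$, so Lemma~\ref{lem:select} applies.

Some $k-t$ sets of an optimal solution cover at least $(1-t/k)F$ elements, so
$v(C^*)\ge(1-4\lambda\delta)F-|H|$. The random sets miss a given element of $H$
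with probability at most $(1-2^L/k)^t\le e^{-\lambda}$, and so they cover $H$
with high probability. The output then covers at least
$(1-4\lambda\delta-22\delta)F\ge(1-\eps/2)F$ elements.
\end{proof}

\section{Lower Bounds}

All the bounds apply to randomized algorithms that succeed with probability at
least $2/3$ on every input. We write $\sigma$ for the space used. In each proof
Alice holds the first part of the stream, Bob holds the rest, and they simulate
the algorithm by sending its memory state.

\subsection{Lower Bound for Exact Solutions}

\begin{theorem}\label{thm:exactlb}
For $d,k\ge2$, solving either problem exactly in one pass requires
$\Omega\big(\binom{dk}{d}/d\big)$ space.
\end{theorem}
\begin{proof}
Let $a=\lceil k/d\rceil$, and take disjoint sets $A$ and $W$ with $|A|=a$ and
$|W|=d(k-a)+d-1$. Alice holds one bit for each pair $(x,T)$ with $x\in A$,
$T\subseteq W$ and $|T|=d-1$. She inserts $T\cup\{x\}$ and the empty set at two
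reserved positions, in an order determined by that bit.

Bob wants the bit of $(x^*,T^*)$. He inserts $k-a$ sets of size $d$ that
partition $W\setminus T^*$. For each $x\in A\setminus\{x^*\}$ he also inserts a
set consisting of $x$ and $d-1$ new elements. His sets together with
$T^*\cup\{x^*\}$ have value $dk$, so every optimal solution consists of $k$
disjoint sets of size $d$. At most $a$ of them meet $A$. The solution therefore
uses the whole partition and covers $A$. Its set containing $x^*$ must be
$T^*\cup\{x^*\}$, and the position of that set reveals the bit.

Recovering a requested bit out of $N$ needs $\Omega(N)$ one-way communication
\cite{KNR}. Here $z=d(a-1)\le k-1$, and
\[
N=a\binom{dk-1-z}{d-1}
\ge\frac kd\binom{dk-1}{d-1}\Big(1-\frac{z}{dk-d+1}\Big)^{d-1}
\ge\frac1{ed}\binom{dk}{d}. \qedhere
\]
\end{proof}

\subsection{Lower Bound for a $1+\eps$ Approximation}\label{sec:multi}

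Information is measured in nats. For a distribution $\mu$ on $\{\pm1\}^w$, let
$D(\mu)$ be its divergence from the uniform distribution and $\bar\mu$ its mean
vector.

\begin{lemma}\label{lem:couple}
For $|\theta|\le1/5$ and all distributions $\mu,\nu$ on $\{\pm1\}^w$,
\[
\ln\E_{\mu\otimes\nu}\prod_{t=1}^w(1+\theta x_ty_t)
\ge\theta\langle\bar\mu,\bar\nu\rangle-3\theta^2\big(D(\mu)+D(\nu)\big).
\]
\end{lemma}
\begin{proof}
For a coupling $Q$ of $\mu$ and $\nu$, put
\[
\Psi(Q)=\E_Q\sum_t\ln(1+\theta x_ty_t)-D(Q\|\mu\otimes\nu).
\]
By Jensen's inequality, the left side of the claim is at least $\Psi(Q)$. We
construct, by induction on $w$, a coupling for which $\Psi(Q)$ is at least the
right side.

Let $w=1$, $a=\bar\mu$, $b=\bar\nu$ and $z=(x-a)(y-b)$. Since
$|\theta z|\le4/5$ and $z$ has mean zero in each variable,
$Q(x,y)=\mu(x)\nu(y)(1+\theta z)$ is a coupling. From $\ln u\ge1-1/u$ we get
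\[
\Psi(Q)=\E_Q\ln\frac{1+\theta xy}{1+\theta z}
\ge-\E_Q\frac{\theta(z-xy)}{1+\theta xy}
=\theta ab-\theta^2\,\E_{\mu\otimes\nu}\frac{(z-xy)^2}{1+\theta xy}.
\]
Under $\mu\otimes\nu$ we have $\E z^2=\E[zxy]=(1-a^2)(1-b^2)$. Hence
$\E(z-xy)^2\le a^2+b^2$, which is at most $2D(\mu)+2D(\nu)$ by Pinsker's
inequality. As $1+\theta xy\ge4/5$, this proves the base case.

For $w>1$, write $x=(x_1,x')$ and $y=(y_1,y')$. Let $\mu_1$ be the law of $x_1$
and $\nu'$ the law of $y'$. For each $y'$, let $Q^1_{y'}$ be the coupling just
constructed for $\mu_1$ and $\nu(\cdot\mid y')$. For each $x_1$, let
$Q^2_{x_1}$ be the inductive coupling for $\mu(\cdot\mid x_1)$ and $\nu'$.
Define $Q$ as follows. Draw $x_1\sim\mu_1$ and $y'\sim\nu'$ independently. Then
draw, independently, $y_1\sim Q^1_{y'}(\cdot\mid x_1)$ and
$x'\sim Q^2_{x_1}(\cdot\mid y')$.

Given $y'$, the pair $(x_1,y_1)$ has law $Q^1_{y'}$. Given $x_1$, the pair
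$(x',y')$ has law $Q^2_{x_1}$. So $Q$ is a coupling of $\mu$ and $\nu$. Also
\[
\frac{Q(x,y)}{\mu(x)\nu(y)}
=\frac{Q^1_{y'}(x_1,y_1)}{\mu_1(x_1)\nu(y_1\mid y')}\cdot
\frac{Q^2_{x_1}(x',y')}{\mu(x'\mid x_1)\nu'(y')},
\]
and therefore $\Psi(Q)=\E_{y'}\Psi(Q^1_{y'})+\E_{x_1}\Psi(Q^2_{x_1})$. Now
insert the two bounds. The inner products average to
$\langle\bar\mu,\bar\nu\rangle$, and by the chain rule the divergences sum to
$D(\mu)+D(\nu)$.
\end{proof}

Put $\rho=10^5\eps$, and assume that $\eps$ is small enough that $\rho\le1/100$.
A pair $(X,Y)$ of vectors in $\{\pm1\}^w$ is \emph{null} if it is uniformly
distributed. It is \emph{planted} if its density with respect to the uniform
distribution is $\prod_t(1-\rho x_ty_t)$. Equivalently, $X$ is uniform and $Y$
differs from it in each coordinate independently with probability $(1+\rho)/2$.

\begin{lemma}\label{lem:test}
Let $P_0$ and $P_1$ be the laws of the transcript $\Pi$ of a private-coin
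protocol on a null and on a planted pair. Then
$D(P_0\|P_1)\le3\rho^2I(\Pi;X,Y)$, where the information is computed for the
null pair.
\end{lemma}
\begin{proof}
The probability of a transcript $\pi$ is a function of $x$ times a function of
$y$. So a null pair conditioned on $\Pi=\pi$ has a product law
$\mu_\pi\otimes\nu_\pi$, and
$P_1(\pi)/P_0(\pi)=\E_{\mu_\pi\otimes\nu_\pi}\prod_t(1-\rho x_ty_t)$.
Lemma~\ref{lem:couple} with $\theta=-\rho$ gives
\[
D(P_0\|P_1)\le\rho\,\E_{\pi\sim P_0}\langle\bar\mu_\pi,\bar\nu_\pi\rangle
+3\rho^2\,\E_{\pi\sim P_0}\big[D(\mu_\pi)+D(\nu_\pi)\big].
\]
The first expectation is $\E\langle X,Y\rangle=0$, and the second is
$I(\Pi;X,Y)$.
\end{proof}

\paragraph{Encoding Vectors as Sets.}
A \emph{block} is a copy of $[w]\times\{\pm1\}$. In a block we encode $X$ by
the $w$ elements $(t,X_t)$. The encodings of two vectors at Hamming distance
$\Delta$ cover $w+\Delta$ elements, of which $2\Delta$ are covered uniquely.
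Let $w=\Theta(r+\rho^{-2}\log(kr))$ be a sufficiently large power of two. By
Hoeffding's inequality, with probability at least $0.99$ a given family of at
most $kr$ pairs is \emph{typical}, meaning that
\begin{equation}\label{eq:typ}
\Delta\le\big(\tfrac12+\tfrac\rho8\big)w\ \text{ for every null pair},\qquad
\Delta\ge\big(\tfrac12+\tfrac{3\rho}8\big)w\ \text{ for every planted pair}.
\end{equation}
The instances below have $n$ polynomial in $m/\eps$. They are padded with empty
sets to length $m$.

\begin{theorem}\label{thm:multi}
Let $k,r\ge2$ and $m\ge2k$, and let $\eps$ be below an absolute constant. A
$\tau$-pass $1+\eps$ approximation for \mc or \uc requires
$\Omega(\min(m,kr)/(\tau\eps^2))$ space.
\end{theorem}
\begin{proof}
Replacing $r$ by $\min(r,\lfloor m/k\rfloor)$, we may assume $m\ge kr$.

\emph{The instance.} There are $s=\lfloor k/2\rfloor$ independent groups on
disjoint universes. In group $i$, let $J_i=0$ with probability $1/2$, and
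otherwise let $J_i$ be uniform in $[r]$. Given $J_i$, draw independent pairs
$(X_{ij},Y_{ij})$ for $j\in[r]$, planted if $j=J_i$ and null otherwise.

The universe of the group consists of $r$ blocks and a vector space $Z_i$ over
$\mathbb F_2$ with $16w$ points. Fix distinct linear hyperplanes
$H_1,\dots,H_r$ of $Z_i$. Alice's set $A_{ij}$ is $H_j$ together with the
encoding of $X_{ij}$ in block $j$. Bob's set $B_{ij}$ is $Z_i\setminus H_j$
together with the encoding of $Y_{ij}$ in block $j$. If $k$ is odd, Bob adds one
extra set of $9w$ new elements. There are at most $kr$ sets, each of size $9w$,
and every multiplicity is at most $r$.

\emph{Good solutions find the planted pairs.} Define the \emph{profit} of a
collection as its value minus $5w$ per set. Profit is additive over groups.
Within a group, and for either objective:
\begin{itemize}
\item zero sets or one set have profit at most $4w$;
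\item two sets that are not a pair $A_{ij},B_{ij}$ cover $12w$ points of $Z_i$,
so their profit is at most $4w$;
\item $t\ge3$ sets have profit at most $16w+tw-5tw\le4w$;
\item a pair $A_{ij},B_{ij}$ has profit $7w+\Delta$ for \mc and $6w+2\Delta$
for \uc, where $\Delta$ is the distance between $X_{ij}$ and $Y_{ij}$.
\end{itemize}
Let $C^*$ consist of a most profitable pair from each group and the extra set,
if there is one. It has exactly $k$ sets, and its profit is the largest
possible in every group and on the extra set. Say that $C$ \emph{misses} group
$i$ if $J_i\ne0$ and $C$ does not select exactly the planted pair there. On a
typical input each miss costs at least $\rho w/4$ in profit, by \eqref{eq:typ}.
If $|C|\le k$, then $C$ trails $C^*$ in value by at least as much as in profit.
The optimum is at most $9wk\le27ws$. Hence a $1+\eps$ approximation misses at
most $108\eps s/\rho\le s/100$ groups.

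After simulating the algorithm, Bob announces guesses $\hat J_i\in[r]$: the
index of the selected pair, or $1$ if the selection in the group is not a pair.
The transcript $\Pi$, including the guesses, has $H(\Pi)\le2\tau\sigma+sr$. The
expected number of groups with $\hat J_i=J_i$ is at least
$\frac23(\frac s2-\frac s{100}-\frac s{100})=0.32s$. Fix the coins of the
algorithm so that this still holds. Then
\begin{equation}\label{eq:succ}
\frac1{sr}\sum_{i,j}\Pr[\hat J_i=j\mid J_i=j]\ge0.64 .
\end{equation}

\emph{Finding them is expensive.} Let $W_i$ consist of $J_i$ and, if
$J_i\ne0$, the vector $X_{iJ_i}$. Let $W=(W_1,\dots,W_s)$, and let $W_{-i}$ omit
$W_i$. Given $W$, all the vectors are independent, so
$\sum_{i,j}I(\Pi;X_{ij},Y_{ij}\mid W)\le H(\Pi)$. Put
$I_{ij}=I(\Pi;X_{ij},Y_{ij}\mid W_{-i},J_i=0)$. Since $\Pr[J_i=0]=1/2$, we get
$\sum_{i,j}I_{ij}\le2H(\Pi)$.

Fix $i$, $j$ and a value of $W_{-i}$. The players can privately sample all
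their vectors other than $X_{ij}$ and $Y_{ij}$, in the same way for $J_i=0$ as
for $J_i=j$. These two cases are thus the null and planted runs of one
private-coin protocol. By Lemma~\ref{lem:test}, Pinsker's inequality and
concavity,
\[
\Pr[\hat J_i=j\mid J_i=j]\le\Pr[\hat J_i=j\mid J_i=0]+\sqrt{3\rho^2I_{ij}/2}.
\]
The first term on the right averages to $1/r\le1/2$. So \eqref{eq:succ} yields
$0.14^2\le3\rho^2(2\tau\sigma+sr)/(sr)$. As $\rho\le1/100$, it follows that
$\sigma=\Omega(sr/(\tau\rho^2))$.
\end{proof}

\subsection{A Stronger Lower Bound for Unique Coverage}

The next lemma is a form of the construction of Alon, Moitra and Sudakov
\cite{AMS}. We include a proof because we need it for every even $q$.

\begin{lemma}\label{lem:ams}
There is a nondecreasing function $1\le\gamma(q)\le q^{O(1/\log\log q)}$ (as
$q\to\infty$) with the following property. For every even $q$ there is a set
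$\mathcal E\subseteq[q/2]\times[q]$ with exactly $q/2$ pairs in each row, and a
coloring $\chi$ of $\mathcal E$ with at most $\gamma(q)q$ colors, such that
$(u,x')\notin\mathcal E$ whenever distinct pairs $(u,x),(u',x')\in\mathcal E$
have the same color.
\end{lemma}
\begin{proof}
For bounded $q$, give each pair its own color. For large $q$, let
$b=\lfloor(\ln q)^{1/8}\rfloor$, $N=\lceil\log_bq\rceil\ge b^4$ and
$\Gamma=[b]^N$. Then $q\le|\Gamma|\le bq$. Let $\mu$ be the mean of
$\|u-x\|^2$ over $\Gamma\times\Gamma$, and call $(u,x)$ \emph{good} if
$\big|\|u-x\|^2-\mu\big|\le N$. The variance is at most $Nb^4/4$, so by
Chebyshev's inequality at least $3/4$ of the pairs are good.

At most $2^N\binom{3N}{N}\le16^N$ integer vectors have squared norm at most
$2N$. So we can greedily split $\Gamma$ into $16^N$ classes, with squared
distance greater than $2N$ between distinct points of a class. Color a good
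pair $(u,x)$ by $u+x$ and the class of $x$. This takes at most
$32^Nbq=q^{1+O(1/\log\log q)}$ colors. If distinct good pairs $(u,x)$ and
$(u',x')$ have the same color, then $x\ne x'$. By the parallelogram law,
\[
\|u-x'\|^2=\tfrac12\big(\|u-x\|^2+\|u'-x'\|^2\big)-\|x-x'\|^2<\mu-N ,
\]
so $(u,x')$ is not good.

By averaging, there are $q$ rows and $q$ columns between which at least $3/4$
of the pairs are good. At least $q/2$ of these rows have at least $q/2$ good
pairs in those columns. Keep $q/2$ such rows, and $q/2$ good pairs in each.
\end{proof}

Note that pairs of the same color lie in different rows and different columns.
We also use the strong data processing inequality for the binary symmetric
channel \cite{AG}: if $(X,Y)$ is a planted pair of any length and $\Pi$ is
independent of $Y$ given $X$, then $I(\Pi;Y)\le\rho^2I(\Pi;X)$.

\begin{theorem}\label{thm:unique}
Let $\kappa=\min(k,r)\ge2$ and $\beta=8\gamma(\kappa)$, and let $\eps$ be below
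an absolute constant. If $m\ge\beta\max(k,r)$, then a single-pass $1+\eps$
approximation for \uc requires $\Omega(kr/\eps^2)$ space. If $\kappa$ exceeds
an absolute constant, then for every $m\ge\max(k,r)$ it requires
$\Omega(kr/(\beta^2\eps^2))$ space.
\end{theorem}
\begin{proof}
We prove the first claim. If $\kappa<8$, then $m\ge kr$ and
Theorem~\ref{thm:multi} applies. Otherwise let $q$ be the largest even integer
not exceeding $\kappa/2$, so that $q\ge\kappa/4$. Put $a=\lfloor k/q\rfloor$,
$c=\lfloor r/q\rfloor\ge2$ and $s=aq/2\le k-2$. Take $\mathcal E$ and $\chi$
from Lemma~\ref{lem:ams}.

\emph{The instance.} There is a block for each $(i,x)\in[a]\times[q]$. The
blocks have $4ws$ elements in total. Alice holds independent uniform vectors
$X_{i,u,x,j}$ for $i\in[a]$, $(u,x)\in\mathcal E$ and $j\in[c]$. For each $i$,
each $j$ and each color $\phi$ she inserts a set $A_{i,\phi,j}$. For every
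$(u,x)$ of color $\phi$, this set contains the encoding of $X_{i,u,x,j}$ in
block $(i,x)$. It has at most one encoding in each block.

Bob holds a uniformly random row $u$. Call the $s$ blocks $e=(i,x)$ with
$(u,x)\in\mathcal E$ \emph{active}. For each active $e$, let $J_e\in[c]$ be
uniform and independent. Give Bob a vector $Y_e$ that forms a planted pair with
$X_{i,u,x,J_e}$, using independent noise. Call $A_{i,\chi(u,x),J_e}$ the
\emph{planted set} of $e$. Bob inserts two sets $B_1$ and $B_2$. Each contains
all the inactive blocks and $8ws$ private elements. In addition, $B_1$ contains
the encoding of $Y_e$ in each active block $e$.

Multiplicities are at most $cq/2+2\le r$. The number of sets is at most
$ac\gamma(q)q+2\le\beta\max(k,r)$.

\emph{Good solutions find the planted sets.} The optimum lies between $16ws$
and $20ws$, while a collection lacking $B_1$ or $B_2$ has value at most $12ws$.
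So a $1+\eps$ approximation $C$ contains both, and the inactive blocks
contribute nothing to it.

Suppose that the at most $kr$ pairs formed by a $Y_e$ and one of Alice's vectors
in block $e$ are typical. If $C$ has no set of Alice in an active block $e$,
that block contributes $w$. If it has two or more, the block holds at least
three encodings. Then at most one of $(t,1)$ and $(t,-1)$ is uniquely covered
for each $t$, and the contribution is at most $w$. If it has exactly one, then
by \eqref{eq:typ} the contribution is at least $(1+3\rho/4)w$ when that set is
the planted set of $e$, and at most $(1+\rho/4)w$ otherwise.

Let $C^*$ consist of $B_1$, $B_2$ and the $s$ planted sets, so $|C^*|\le k$. By
Lemma~\ref{lem:ams}, the planted set of $e$ meets no other active block. Thus
$C$ equals $C^*$ in value on each active block where the planted set is its only
set of Alice, and loses at least $\rho w/2$ on every other active block. There
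are at most $40\eps s/\rho\le s/100$ blocks of the second kind.

For $e=(i,x)$, Bob lets $\hat J_e$ be the least $j$ with
$A_{i,\chi(u,x),j}\in C$, or $1$ if there is none. The expected fraction of
correct guesses is at least $\frac23\cdot0.99^2>0.64$. Fix the coins of the
algorithm so that this still holds.

\emph{Finding them is expensive.} Let $\Pi$ be Alice's message, and let
$J=(J_e)$ and $Y=(Y_e)$. For each row $u$, Pinsker's inequality gives
$\Pr[\hat J_e=J_e]\le1/c+\sqrt{I(J_e;\hat J_e)/2}$. The $J_e$ are independent,
and the guesses are determined by $\Pi$, $Y$ and $u$. Averaging over $e$ and
$u$, we obtain
\[
I(J;\Pi,Y\mid u)\ge2\cdot0.14^2\,s .
\]
Let $X_{u,J}$ be the concatenation of the $s$ vectors of Alice selected by $u$
and $J$. The message is independent of $(u,J)$, and $Y$ is uniform given
$(u,J)$. Hence
\[
I(J;\Pi,Y\mid u)=H(Y\mid\Pi,u)-H(Y\mid\Pi,u,J)
\le I(\Pi;Y\mid u,J)\le\rho^2I(\Pi;X_{u,J}\mid u,J).
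\]
Number the active blocks of each row by $[s]$. For any fixed $J\in[c]^s$, let
$u$ range over the $q/2$ rows and add a common shift modulo $c$ to the entries
of $J$. The resulting $cq/2$ selections partition Alice's independent vectors,
so their informations with $\Pi$ sum to at most $H(\Pi)\le\sigma$. Averaging
over $J$ gives $I(\Pi;X_{u,J}\mid u,J)\le2\sigma/(cq)$. Therefore
$\sigma=\Omega(scq/\rho^2)=\Omega(kr/\eps^2)$.

For the second claim, use this construction with $\lfloor k/\beta\rfloor$ and
$\lfloor r/\beta\rfloor$ in place of $k$ and $r$. It has at most $\max(k,r)$
sets. The argument used the budget only through $|C^*|\le k$, so it still
applies when the algorithm may choose $k$ sets.
\end{proof}

\section{The Subsampling Framework}\label{sec:framework}

We use the following inequality of Bellare and Rompel \cite{BR}. If $t\ge4$ is
even and $Z$ is a sum of $t$-wise independent variables in $[0,1]$ with mean
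$\mu$, then $\Pr[|Z-\mu|\ge y]\le8\big((t\mu+t^2)/y^2\big)^{t/2}$ for all
$y>0$.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Fix $p$, $\ell$ and a region $A$ of order $j$. Let $Z=|A\cap U_\ell|$,
$\mu=p_\ell|A|$ and $t=\lambda j$. For $0<\eta\le1$, the number
$y=\eta\mu+2t/\eta$ satisfies $y^2\ge4(t\mu+t^2)$. So
\[
|Z-\mu|\le\eta\mu+2t/\eta
\]
except with probability $8\cdot2^{-\lambda j}$. Taking $\eta=1$ gives
\eqref{eq:size}.

Next take $\eta=2^\ell\delta\le1/2$. If $p_\ell<1$, then $\eta p_\ell=\delta p$,
and so $\big|Z/p_\ell-|A|\big|\le\eta|A|+j\xi/2$. If $p_\ell=1$, this holds
trivially. Dividing by $1-\eta$ and using $(1+\eta)/(1-\eta)\le1+4\eta$ gives
\eqref{eq:est}.

There are $(mn/\eps)^{O(j)}$ choices of $(p,\ell,A)$ for each $j$, so a union
bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Since $p\ge p^*$, we have $k\Lambda\xi\le\delta F$. For every candidate $C$,
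apply the upper bound in \eqref{eq:est} to $A_0(C)$ and the lower bound to the
other regions. This gives
\[
\hat v(C)\le v(C)+4\delta F+k\Lambda\xi\le v(C)+5\delta F .
\]
For $C^*$, apply the opposite bounds and then \eqref{eq:light}:
\[
\hat v(C^*)\ge v(C^*)-4\delta\sum_{\ell=1}^L2^\ell\sum_{A\in\A_\ell(C^*)}|A|
-k\Lambda\xi\ge v(C^*)-17\delta F .
\]
A maximizer $C$ has $\hat v(C)\ge\hat v(C^*)$, and the lemma follows.
\end{proof}

\end{document}
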